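\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\def\zz{\mathbb{Z}}
\def\ee{\mathbb{E}}
\def\hB{\mathcal{B}}
\def\hR{\mathcal{R}}
\def\smin{\sigma_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not*}{Notation}

\begin{document}

\title{Robust subspace designs of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an explicit list of $(n/\delta)^{O(1)}$ real $n\times n$ matrices $E$ of norm at most $1$ such that, for every complex matrix $A$, the least singular value of $A+E$ is at least $(\delta/n)^{O(1)}$ for all but a $\delta$ fraction of the list. Thus $O(\log(n/\delta))$ random bits suffice to regularize an arbitrary matrix, and this order of magnitude is optimal. The first $k$ rows of these matrices form a strong robust subspace design of polynomial size and inverse polynomial robustness, computable in logarithmic space. This solves a problem of Apers, Edenhofer, Mathieu-Bloise and Mukhopadhyay~\cite{AEMM}.
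\end{abstract}

\section{Introduction}

Apers, Edenhofer, Mathieu-Bloise and Mukhopadhyay~\cite{AEMM} look for a short list of linear maps $\cc^n\to\cc^k$ such that every $k$-dimensional subspace is carried onto $\cc^k$ in a \emph{well-conditioned} way by some member of the list.

If we only ask for an invertible restriction, such a list is a subspace design in the sense of Guruswami and Xing~\cite{GX}, or a lossless rank extractor~\cite{GR,FG}. Guruswami and Kopparty~\cite{GK} constructed small subspace designs by counting the roots of a Wronskian. Counting roots shows that a determinant is non-zero, but it gives no inverse polynomial bound on a singular value. The following two notions come from~\cite{AEMM}. By a \emph{contraction} we mean a matrix of operator norm at most $1$.

\begin{defi}[Weak robust subspace design]
Contractions $Q_1,\dots,Q_m:\cc^n\to\cc^k$ form a weak $(k,\eta,\Delta)$ robust subspace design if $\Delta<m$ and, for every $k$-dimensional subspace $W$, at most $\Delta$ indices $i$ satisfy $\smin(Q_i|_W)\le\eta$.
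\end{defi}

\begin{defi}[Strong robust subspace design]
They form a strong $(k,\eta,\Delta)$ robust subspace design if $\Delta<mk$ and, for every $k$-dimensional subspace $W$, the maps $Q_i|_W$ have altogether at most $\Delta$ singular values not exceeding $\eta$.
\end{defi}

\begin{ex}
A unit vector has a co-ordinate of absolute value at least $n^{-1/2}$. So for $k=1$ the $n$ co-ordinate functionals form a weak design for every $\eta<n^{-1/2}$. For larger $k$ the same idea needs all $\binom nk$ co-ordinate projections.
\end{ex}

Polynomially many Gaussian matrices give inverse polynomial robustness $\eta$, while the explicit design of~\cite{AEMM} has $O(n^4k^{O(k)})$ members. The first open problem of that paper asks for a logspace-uniform design of polynomial size and inverse polynomial robustness. We construct one. It is obtained from a stronger object, which derandomizes the smoothed analysis of the least singular value.

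\section{Regularizing families}

\begin{defi}[Regularizing family]
A list $E_1,\dots,E_m$ of $n\times n$ contractions is \emph{$(\eta,\delta)$-regularizing} if for every $A\in\cc^{n\times n}$ we have $\smin(A+E_i)\ge\eta$ for all but at most $\delta m$ indices $i$.
\end{defi}

No bound on the norm of $A$ is assumed. This will be useful in Lemma~\ref{lem:corner}.

\subsection{An example and a lower bound}

\begin{ex}[Scalar matrices]
Among any $n+1$ distinct scalars $z$ there is one for which $A+zI$ is invertible. But if $A$ is twice a nilpotent Jordan block, the vector $(1,-z/2,z^2/4,\dots)$ shows that $\smin(A+zI)\le2^{1-n}$ whenever $|z|\le1$. So scalar matrices do not regularize.
\end{ex}

\begin{prop}[Lower bound]\label{prop:lower}
If $\eta>0$ and $0<\delta<1$, then an $(\eta,\delta)$-regularizing family has at least $n/\delta$ members.
\end{prop}
\begin{proof}
For $i\le\min\{m,n\}$ let the $i$-th column of $A$ be that of $-E_i$. Then these matrices $A+E_i$ are singular, so $\min\{m,n\}\le\delta m$.
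\end{proof}

\subsection{Passing to subspaces}

\begin{lem}\label{lem:corner}
Let $E_1,\dots,E_m$ be $(\eta,\delta)$-regularizing in dimension $n$, and let $B,B':\cc^k\to\cc^n$ be isometries. Then the matrices $B'^*E_iB$ are $(\eta,\delta)$-regularizing in dimension $k$.
\end{lem}
\begin{proof}
Let $J$ vanish on the image of $B$ and map its orthogonal complement isometrically onto the orthogonal complement of the image of $B'$. Given $A\in\cc^{k\times k}$, put $A_t=B'AB^*+tJ$. There is a fixed set of at least $(1-\delta)m$ indices $i$ such that $\smin(A_t+E_i)\ge\eta$ along a sequence $t\to\infty$. For such an $i$ and $x\in\cc^k$ let $x_t=Bx-t^{-1}J^*E_iBx$. Since $JJ^*=I-B'B'^*$, we have $(A_t+E_i)x_t\to B'(A+B'^*E_iB)x$, while $\|x_t\|\to\|x\|$.
\end{proof}

The next two sections prove the following.

\begin{thm}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that for all $n\ge2$ and $0<\delta\le1/2$ there is a $\big((\delta/n)^C,\delta\big)$-regularizing family of at most $(n/\delta)^C$ real $n\times n$ matrices. The entries are dyadic rationals, and each of them can be computed in space $O(\log(n/\delta))$ and time polynomial in $\log(n/\delta)$.
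\end{thm}

By Lemma~\ref{lem:corner} we may pass to upper left corners, so \emph{we assume in the proof that $n$ is a power of $4$}.

\begin{not*}
We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\log$ for the binary logarithm. For a square matrix $M$, let $\nu(M,\eta)$ be the number of its singular values not exceeding $\eta$. This is the largest dimension of a subspace on which $\|Mx\|\le\eta\|x\|$. Hence
\begin{equation}\label{eq:weyl}
\nu(M+M'+M'',\eta)\le\nu(M,\eta+\|M'\|)+\rank M''.
\end{equation}
\end{not*}

\section{Signed permutation matrices}

All our matrices are built from a quantum expander. That quantum expanders might help with this problem was suggested in~\cite{AEMM}.

\subsection{An expander}

To work in logarithmic space we want the expander to consist of signed permutation matrices. We use a variant of the quantum Margulis expander of Gross and Eisert~\cite{GE}, based on the following theorem.

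\begin{thm}[Shalom]\label{thm:shalom}
{\rm\cite[Theorem~3.4]{Sh}}
Consider in $\SL_2(\zz[t])\ltimes\zz[t]^2$ the elementary matrices with off-diagonal entry $\pm1$ or $\pm t$, and the translations by $(\pm1,0)$ and $(0,\pm1)$. There is a $\kappa>0$ such that in every unitary representation without non-zero $\zz[t]^2$-invariant vectors, every vector $v$ is moved by at least $\kappa\|v\|$ by one of these elements.
\end{thm}

\begin{lem}\label{lem:exp}
Let $d$ be a power of $4$ and $0<\lambda\le1/2$. There is a random $d\times d$ signed permutation matrix $U$, using $O(\log(1/\lambda))$ random bits, such that $\Phi(Y)=\ee\,UYU^*$ satisfies $\|\Phi(Y)\|_F\le\lambda\|Y\|_F$ for every $Y$ of trace zero.
\end{lem}
\begin{proof}
The case $d=1$ is trivial. Let $d=4^s$ and $V=(\ff_2[t]/(t^s))^2$. Let $\langle v,w\rangle$ be the coefficient of $t^{s-1}$ in $v_1w_2-v_2w_1$. This form is non-degenerate and $\SL_2$-invariant. On $\cc^V$ define
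\[
U_ge_v=e_{gv},\qquad X_ae_v=e_{v+a},\qquad Z_ae_v=(-1)^{\langle a,v\rangle}e_v .
\]
Then $U_gX_aU_g^*=X_{ga}$ and $U_gZ_aU_g^*=Z_{ga}$. So conjugation gives two unitary representations of $\SL_2(\zz[t])\ltimes\zz[t]^2$ on matrices, one using the $X_a$ and one using the $Z_a$. The elements listed in Theorem~\ref{thm:shalom} act through a list of eight signed permutation matrices, each of square $I$.

Let $P_X$ and $P_Z$ be the orthogonal projections onto the matrices commuting with every $X_a$ and with every $Z_a$, respectively. They commute, and $P_XP_Z$ projects onto the scalar matrices. If $\tr Y=0$, then
\[
\|Y\|_F=\|Y-P_XP_ZY\|_F\le\|Y-P_XY\|_F+\|Y-P_ZY\|_F .
\]
Apply Theorem~\ref{thm:shalom} to the subrepresentation $\ker P_X$ or $\ker P_Z$. One of the eight conjugations moves $Y$ by at least $\kappa\|Y\|_F/2$.

Let $\Phi_1$ be the average of these eight conjugations and eight copies of the identity. It is positive semidefinite, and the previous bound gives $\langle Y-\Phi_1Y,Y\rangle\ge\kappa^2\|Y\|_F^2/128$. So we may take $U$ to be a product of $O(\log(1/\lambda))$ independent members of this list of sixteen matrices.
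\end{proof}

We call such a $U$ \emph{$\lambda$-mixing}. Note that $\Phi$ fixes $I$ and preserves traces.

\subsection{Condensing a subspace}

The next computation is the second moment argument for sparse subspace embeddings~\cite{MM,NN}, with expander blocks in place of a hash function.

\begin{lem}[Condenser]\label{lem:cond}
Let $d$ and $K$ be powers of $4$. Let $C=[\,\epsilon_1U_1\ \cdots\ \epsilon_KU_K\,]$, where $U_a$ is a $\lambda$-mixing $d\times d$ matrix, $\epsilon_a$ is a uniform sign independent of it, and the pairs $(\epsilon_a,U_a)$ are $4$-wise independent. Then for every isometry $Z:\cc^z\to\cc^{Kd}$,
\[
\ee\,\|Z^*C^*CZ-I\|_F^2\le2\left(z^2/d+\lambda^2Kz\right).
\]
The matrix $C$ can be sampled with $O(\log K+\log(1/\lambda))$ bits, and $\|C\|=\sqrt K$.
\end{lem}
\begin{proof}
Cut $Z$ into blocks $Z_1,\dots,Z_K$. Put $X_{ab}=Z_a^*U_a^*U_bZ_b$ and $\rho_a=Z_aZ_a^*$. Then $Z^*C^*CZ-I=\sum_{a\ne b}\epsilon_a\epsilon_bX_{ab}$. By $4$-wise independence its expected squared norm is
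\[
\sum_{a<b}\ee\|X_{ab}+X_{ba}\|_F^2\le2\sum_{a\ne b}\ee\|X_{ab}\|_F^2 .
\]
Here
\[
\ee\|X_{ab}\|_F^2=\tr\big(\Phi(\rho_a)\Phi(\rho_b)\big)\le\frac{\tr\rho_a\tr\rho_b}{d}+\lambda^2\|\rho_a\|_F\|\rho_b\|_F .
\]
We have $\sum_a\tr\rho_a=z$ and $0\le\rho_a\le I$, so $\sum_a\|\rho_a\|_F\le\sum_a\sqrt{\tr\rho_a}\le\sqrt{Kz}$. This gives the bound. The pairs can be read off from $K$ values of a random polynomial of degree at most $3$ over a binary field. Finally, $CC^*=KI$.
\end{proof}

\subsection{Removing most of the small singular values}

From now on, $c=2^{-60}$. The next lemma says that if the small singular vectors of $M$ can be seen through a $d$-dimensional window $R$, then a bounded number of random bits removes all but a small fraction of $d$ of them.

\begin{lem}[Repair]\label{lem:repair}
There is a constant $\theta<1$, a power of $1/2$, with the following property. For every power $d$ of $4$ there is a random real $d\times d$ contraction $F$, using $O(1)$ random bits, which is a combination of $O(1)$ signed permutation matrices with fixed dyadic coefficients, and for which the following holds.

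Let $M\in\cc^{n\times n}$ and let $R$ be a $d\times n$ contraction. Suppose that
\begin{equation}\label{eq:visible}
\|x\|\le4\big(\|Rx\|+\|Mx\|\big)
\end{equation}
on a subspace of co-dimension at most $z$, and that the same is true for $M^*$ in place of $M$. Then with probability at least $1-c$,
\[
\nu(M+R^*FR,\,2\theta)\le z+cd/4 .
\]
\end{lem}
\begin{proof}
Put $a=c/1024$, $\theta_0=1/8$, $t_i=a\theta_i/64$ and $\theta_{i+1}=at_i/64$. Let $M_0=M$ and $M_{i+1}=M_i+\epsilon_it_iR^*U_iR$, with independent uniform signs $\epsilon_i$ and independent $(a^2/2)$-mixing matrices $U_i$. Note that $\sum t_i\le1$. By~\eqref{eq:weyl}, the numbers $\nu_i=\nu(M_i,\theta_i)$ do not increase.

Fix $M_i$. Let $S$ and $S'$ be spanned by its right and left singular vectors with singular value at most $\theta_i$, and let $P,P'$ be the orthogonal projections onto them. Inequality~\eqref{eq:visible} implies $\|x\|\le8\|Rx\|+4\|M_ix\|$. So $\|Rx\|\ge\|x\|/16$ on a subspace of $S$ of dimension at least $\nu_i-z$, and likewise for $S'$. In particular $\nu_i\le z+d$.

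Suppose that $\nu_i>z+cd/4$. Then $\rho=RPR^*$ and $\rho'=RP'R^*$ are positive semidefinite contractions of trace at least $ad$. The contraction $G=P'R^*U_iRP$ has rank at most $d$, and
\[
\ee\|G\|_F^2=\tr\big(\rho'\Phi(\rho)\big)\ge a^2d-a^2d/2 .
\]
So $\|G\|_F^2\ge a^2d/4$ with probability at least $a^2/4$. In this case more than $a^2d/8$ singular values of $G$ exceed $a/4$. We claim that one of the two signs then gives $\nu_{i+1}\le\nu_i-a^2d/16$.

Otherwise there are subspaces $X_\pm$ of dimension greater than $\nu_i-a^2d/16$ on which $M_\pm=M_i\pm t_iR^*U_iR$ has norm at most $\theta_{i+1}$. For $x\in X_\pm$ we have $\|M_ix\|\le2t_i\|x\|$, and so $\|x-Px\|\le a\|x\|/32$. Thus $P$ is injective on $X_\pm$, and $PX_+\cap PX_-$ has co-dimension less than $a^2d/8$ in $S$. For $u$ in this intersection choose $x_\pm=u+v_\pm\in X_\pm$ with $v_\pm\perp S$. Then $\|x_\pm\|\le2\|u\|$, $\|v_\pm\|\le a\|u\|/16$ and
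\[
P'M_\pm x_\pm=M_iu\pm t_i\big(Gu+P'R^*U_iRv_\pm\big).
\]
Subtracting, $2t_i\|Gu\|\le(4\theta_{i+1}+at_i/8)\|u\|$, so $\|Gu\|\le3a\|u\|/32$. Hence fewer than $a^2d/8$ singular values of $G$ exceed $a/4$, a contradiction.

So, as long as $\nu_i>z+cd/4$, each step lowers $\nu_i$ by at least $a^2d/16$ with conditional probability at least $a^2/8$. At most $16/a^2$ such successes are needed. After a sufficiently large constant number $I$ of steps we have $\nu_I\le z+cd/4$ with probability at least $1-c$. Take $F=\sum_{i<I}\epsilon_it_iU_i$ and $\theta=\theta_I/2$.
\end{proof}

\section{The construction}

We proceed in $O(\log(n/\delta))$ rounds. A successful round divides our bound on the number of small singular values by $4$. It condenses $\cc^n$ to a space of the appropriate dimension and applies Lemma~\ref{lem:repair} there.

The condensing is done in several stages, as for extractors in~\cite{RSW}, and it needs up to order $\log n$ random bits. Fresh bits in every round would therefore cost $\log^2n$ in total. Instead, each round draws only $O(1)$ new bits, and its condenser \emph{reuses the bits of the earlier rounds}. The main point is that every stage has to preserve only a subspace which is known before the bits of that stage are drawn.

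A round fails with a small constant probability. To survive the failures we superpose delayed copies of the whole process, called lanes. After a failure, the analysis moves to the next lane.

\subsection{Sites and their chains}

Let $\theta$ be the constant of Lemma~\ref{lem:repair}, and put
\[
q=c^{-3}=2^{180},\qquad\Lambda=q^{101},\qquad\gamma=\theta\Lambda^{-504},\qquad T=\log n+540+\lceil150\log(1/\delta)\rceil .
\]
In each round $1,\dots,T$ we draw $b$ \emph{condenser bits} and then $b$ \emph{repair bits}, where $b$ is a sufficiently large constant.

\begin{defi}[Site]
A \emph{site} is a pair $\pi=(u,\ell)$ of a \emph{time} $1\le u\le T$ and a \emph{lane} $1\le\ell\le T+1$ whose \emph{capacity}
\[
\mu(\pi)=n\,4^{-u}q^{3\ell}
\]
is at least $1$. We put $\varphi(\pi)=2u+\ell$.
\end{defi}

Let $\hR=\{0,1,2,4,8,\dots\}$ and $r^-=\lfloor r/2\rfloor$. For a site $\pi=(u,\ell)$ and $r\in\hR$ let
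\[
d(\pi,r)=\min\{n,\ \mu(\pi)q^r\}.
\]
We define $d(\pi,r)\times n$ matrices $H(\pi,r)$ by decreasing induction on $r$. If $d(\pi,r)=n$, let $H(\pi,r)=I$. If $r\ge1$ and $d(\pi,r^-)<n$, we call $(\pi,r)$ a \emph{stage}, and we let
\[
H(\pi,r^-)=C(\pi,r)\,H(\pi,r).
\]
Here $C(\pi,r)$ is the matrix of Lemma~\ref{lem:cond} with $K=d(\pi,r)/d(\pi,r^-)\le q^r$ and $\lambda=q^{-2r}$, sampled from the condenser bits of the rounds $u-r+1,\dots,u-r^-$. We say that this stage \emph{starts} at time $u-r$.

These rounds exist, since $d(\pi,r^-)<n$ implies $4^u>q^{3+r^-}$ and so $u>r$. There are at least $r/2$ of them, so they supply the $O(r)$ bits that are needed. Different sites read the same bits.

The matrix $H(\pi,r)$ depends only on the rounds up to $u-r$, and
\begin{equation}\label{eq:chain}
\|H(\pi,r')x\|\le\sqrt{d(\pi,r)/d(\pi,r')}\ \|H(\pi,r)x\|\qquad(r'\le r).
\end{equation}

\begin{defi}[The perturbation]
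Let $R_\pi=H(\pi,0)$. Let $F_\pi$ be the matrix of Lemma~\ref{lem:repair} in dimension $d(\pi,0)$, sampled from the repair bits of round $u$. Put
\[
P_\pi=\gamma^{\varphi(\pi)}R_\pi^*F_\pi R_\pi,\qquad E=\sum_\pi P_\pi .
\]
\end{defi}

Since $\|R_\pi\|^2\le4^u$, the matrix $E$ is a contraction. It depends on $2bT$ bits. We now fix $A$, and we write $A_j$ for $A$ plus the sum of the $P_\pi$ with time at most $j$.

\subsection{Norms and an invariant}

For the analysis we will choose lanes $\ell_0=1,\ell_1,\ell_2,\dots$, where $\ell_j-\ell_{j-1}\in\{0,1\}$ and $\ell_j$ is determined by the first $j$ rounds. Put
\[
\mu_j=n4^{-j}q^{3\ell_j},\qquad\varphi_j=2j+\ell_j,\qquad\eta_j=\theta\gamma^{\varphi_j}.
\]
For a site $\pi=(u,\ell)$ let
\[
h_j(\pi)=(u+\ell)-(j+\ell_j),\qquad g_j(\pi)=\varphi(\pi)-\varphi_j=h_j(\pi)+(u-j).
\]
Let $\Pi_j$ be the set of sites with $u\ge j$ and $h_j(\pi)\ge0$. Such a site is determined by the two non-negative integers $h_j(\pi)$ and $u-j$. Hence
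\begin{equation}\label{eq:sum}
\sum_{\pi\in\Pi_j,\ g_j(\pi)\ge1}\xi^{g_j(\pi)}\le(1-\xi)^{-2}-1\le3\xi\qquad(0<\xi\le1/10).
\end{equation}

For $u\ge j$, let $r$ be the least element of $\hR$ with $r\ge u-j$, and put
\[
H_j(\pi)=\sqrt{d(\pi,r)/d(\pi,0)}\ H(\pi,r).
\]
This is the part of the chain of $\pi$ that is known at time $j$. It has at most $\mu(\pi)q^{2(u-j)}$ rows, and the image of $P_\pi$ and of $P_\pi^*$ lies in the image of $H_j(\pi)^*$. By~\eqref{eq:chain}, $\|H_j(\pi)x\|$ does not increase with $j$, and it is at least $\|H(\pi,r')x\|$ for all $r'\le r$.

\begin{defi}[The norm at time $j$]
Let
\[
\|x\|_j^2=x^*D_jx=\|x\|^2+\sum_{\pi\in\Pi_j}\Lambda^{-2g_j(\pi)}\|H_j(\pi)x\|^2,
\]
and let $|f|_j=\|D_j^{-1/2}f\|$ be the dual norm. Put $\nu_j(M,\eta)=\nu(D_j^{-1/2}MD_j^{-1/2},\eta)$. This is the largest dimension of a subspace on which $|Mx|_j\le\eta\|x\|_j$.
\end{defi}

If $j\le\tau$, then $\Pi_\tau\subseteq\Pi_j$, and so
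\begin{equation}\label{eq:compare}
\|x\|_\tau\le\Lambda^{\varphi_\tau-\varphi_j}\|x\|_j,\qquad|f|_j\le\Lambda^{\varphi_\tau-\varphi_j}|f|_\tau .
\end{equation}
For $\pi\in\Pi_j$ we have $\|R_\pi x\|\le\Lambda^{g_j(\pi)}\|x\|_j$. By duality,
\begin{equation}\label{eq:source}
|P_\pi x|_j\le\gamma^{\varphi_j}(\gamma\Lambda)^{g_j(\pi)}\|R_\pi x\| .
\end{equation}
Together with~\eqref{eq:sum} this gives
\begin{equation}\label{eq:tail}
\sum_{\pi\in\Pi_j,\ g_j(\pi)\ge1}|P_\pi x|_j\le3\gamma\Lambda^2\gamma^{\varphi_j}\|x\|_j\le\frac{\eta_j}2\|x\|_j .
\end{equation}

\begin{defi}[Near and far sites]
Let $r\in\hR$, $r\ge1$, and put $\bar r=\lfloor r/100\rfloor$. A site with time $u>j$ is \emph{$(j,r)$-near} if $h_j(\pi)\le\bar r$, and \emph{$(j,r)$-far} otherwise. Let $W(j,r)$ be the sum of the images of $H_j(\pi)^*$ over the near sites.
\end{defi}

If $u-j=a\ge1$ and $h_j(\pi)=h$, then $H_j(\pi)$ has at most $\mu_j4^{-a}q^{3(h-a)}q^{2a}=\mu_jq^{3h}(4q)^{-a}$ rows. Summing over $a\ge1$ and $h\le\bar r$, we get
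\begin{equation}\label{eq:near}
\dim W(j,r)\le\mu_jq^{3\bar r-1}\le c\mu_jq^{3\bar r}.
\end{equation}

The invariant that we maintain is
\begin{equation}\label{eq:inv}
\nu_j(A_j,\eta_j)\le c\mu_j .
\end{equation}
It holds for $j=0$, because $c\mu_0\ge n$. Suppose that it holds up to time $\tau-1$, where $\tau\le T$ and $\mu_{\tau-1}>1$. Call round $\tau$ \emph{good} if~\eqref{eq:inv} holds at time $\tau$ with the choice $\ell_\tau=\ell_{\tau-1}$, and in that case make this choice. Otherwise call the round \emph{bad}, and put $\ell_\tau=\ell_{\tau-1}+1$. The analysis \emph{stops} as soon as $\mu_\tau=1$. All capacities are powers of $4$, so $\mu_\tau$ cannot jump below $1$.

\begin{lem}\label{lem:bad}
The invariant~\eqref{eq:inv} also holds after a bad round.
\end{lem}
\begin{proof}
Let $j=\tau-1$. The sites with time $\tau$ and $h_j\le0$ contribute to $A_\tau$ a matrix of rank at most $\dim W(j,1)\le c\mu_j$. The other sites with time $\tau$ are covered by~\eqref{eq:tail}. So~\eqref{eq:weyl} gives $\nu_j(A_\tau,\eta_j/2)\le2c\mu_j$. Now $\varphi_\tau-\varphi_j=3$ and $\Lambda^6\eta_\tau\le\eta_j/2$. By~\eqref{eq:compare} we obtain $\nu_\tau(A_\tau,\eta_\tau)\le2c\mu_j\le c\mu_\tau$.
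\end{proof}

\begin{lem}\label{lem:stop}
If the analysis stops at some time $\tau\le T$, then $\smin(A+E)\ge\theta\gamma^{3T+1}/2$.
\end{lem}
\begin{proof}
Since $c\mu_\tau<1$, we have $|A_\tau x|_\tau\ge\eta_\tau\|x\|_\tau$ for all $x$. A site with time greater than $\tau$ has capacity at least $1=\mu_\tau$, so its lane is greater than $\ell_\tau$. Thus all these sites are covered by~\eqref{eq:tail}. As $D_\tau\ge I$,
\[
\|(A+E)x\|\ge|(A+E)x|_\tau\ge\tfrac12\eta_\tau\|x\|_\tau\ge\tfrac12\eta_\tau\|x\| .
\]
Finally, $\varphi_\tau\le3T+1$.
\end{proof}

It remains to show that bad rounds are rare.

\subsection{Subspaces known in advance}

Let $j$ be a time before the analysis stops. Invert $D_j^{-1/2}A_jD_j^{-1/2}$ on its singular values greater than $\eta_j$. By~\eqref{eq:inv}, this yields a subspace $S_j$ of dimension at most $c\mu_j$ and a linear map $L_j$ such that, for all $x$ and $f$,
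\begin{equation}\label{eq:L}
x-L_jA_jx\in S_j,\qquad\|L_jf\|_j\le|f|_j/\eta_j .
\end{equation}
Define $S_j'$ and $L_j'$ in the same way from $A_j^*$, and put
\[
Y(j,r)=S_j+L_jW(j,r)+S_j'+L_j'W(j,r).
\]
This subspace is determined by the first $j$ rounds. By~\eqref{eq:near} its dimension is at most $4c\mu_jq^{3\bar r}$.

\begin{defi}[Failing stage]
Let $(\pi,r)$ be a stage starting at time $j$, where $\pi=(j+r,\ell)$. It is \emph{admissible} if $-\bar r\le\ell-\ell_j\le2r$. It \emph{succeeds} if $H(\pi,r)Y(j,r)$ has a subspace of co-dimension at most $256^{-r}c\mu_j$ on which
\begin{equation}\label{eq:iso}
\big|\,\|C(\pi,r)v\|-\|v\|\,\big|\le2^{-r-4}\|v\| .
\end{equation}
Otherwise it \emph{fails}.
\end{defi}

\begin{lem}\label{lem:stage}
Given the first $j$ rounds and a fixed $r$, the probability that some admissible stage $(\pi,r)$ starting at time $j$ fails is at most $(2^{28}c)^r$.
\end{lem}
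\begin{proof}
Fix such a stage. The subspace $H(\pi,r)Y(j,r)$ is determined by the first $j$ rounds, and $C(\pi,r)$ is independent of them. The subspace has dimension $z\le4c\mu_jq^{3\bar r}$, and the number of rows of $C(\pi,r)$ is
\[
d=\mu(\pi)q^{r^-}\ge\mu_j4^{-r}q^{r^--3\bar r}.
\]
We have $r^--9\bar r\ge(r-1)/3$ for every $r\ge1$ in $\hR$. Since $q=c^{-3}$, it follows that
\[
\frac{z^2}{d}\le16(4c)^r\cdot c\mu_j\le(64c)^rc\mu_j,\qquad
\lambda^2Kz\le q^{-3r}z\le(64c)^rc\mu_j .
\]
If the stage fails, then more than $256^{-r}c\mu_j$ eigenvalues of the matrix $Z^*C^*CZ$ of Lemma~\ref{lem:cond} differ from $1$ by more than $2^{-r-4}$. By that lemma and Markov's inequality, this has probability at most
\[
4(64c)^r\cdot2^{2r+8}\cdot256^r\le(2^{26}c)^r .
\]
There are at most $3r\le4^r$ admissible lanes.
\end{proof}

\subsection{A good round}

In this subsection we consider a round $\tau$ with the tentative choice $\ell_\tau=\ell_{\tau-1}$. Then $\pi_\tau=(\tau,\ell_\tau)$ is a site. For a site $\pi=(u,\ell)$ let
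\[
\dist(\pi)=|u-\tau|+|\ell-\ell_\tau| .
\]
We say that round $\tau$ \emph{uses} the stage $(\pi,r)$ if $r>100\dist(\pi)$. If such a stage starts at time $j$, then
\begin{equation}\label{eq:window}
0.99r<\tau-j<1.01r .
\end{equation}
As $0\le\ell_\tau-\ell_j\le\tau-j$, every used stage is admissible.

\begin{prop}\label{prop:key}
Suppose that no stage used by round $\tau$ fails. Then
\[
\|x\|_\tau\le4\left(\|R_{\pi_\tau}x\|+\gamma^{-\varphi_\tau}|A_{\tau-1}x|_\tau\right)
\]
on a subspace of co-dimension at most $c\mu_\tau/8$. The same is true for $A_{\tau-1}^*$.
\end{prop}
\begin{proof}
We treat $A_{\tau-1}$. The proof for the adjoint is the same, with $S_j'$ and $L_j'$ in place of $S_j$ and $L_j$. For a vector $x$ put $f=A_{\tau-1}x$ and $s=\gamma^{-\varphi_\tau}|f|_\tau$.

Let $\rho(\pi)$ be the largest element of $\hR$ not exceeding $100\dist(\pi)$. The matrices $H(\pi,r)$ with $r\ge\rho(\pi)$ are obtained from $I$ by used stages only. Put
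\[
\alpha=\max\big\{\|H(\pi,r)x\|:\ \pi\text{ is a site},\ r\ge\rho(\pi)\big\}\ \ge\ \|x\| .
\]
By~\eqref{eq:chain},
\begin{equation}\label{eq:crude}
\|R_\pi x\|\le q^{50\dist(\pi)}\alpha,\qquad\text{and}\qquad\|H_\tau(\pi)x\|\le q^{50\dist(\pi)}\alpha\quad\text{if }u\ge\tau .
\end{equation}
For the second bound we used $\rho(\pi)\ge\dist(\pi)\ge u-\tau$.

\paragraph{The subspace.}
Let $(\pi,r)$ be a used stage, starting at time $j$. The difference $A_{\tau-1}-A_j$ is the sum of the $P_{\pi'}$ with time strictly between $j$ and $\tau$. Separate the $(j,r)$-near sites from the $(j,r)$-far ones. We get $A_jx=f'+w$, where $w\in W(j,r)$ and
\[
f'=f-\sum_{\pi'\text{ far}}P_{\pi'}x ,
\]
the sum being restricted to times less than $\tau$. By~\eqref{eq:L},
\[
x=y+e,\qquad e=L_jf',\qquad y\in Y(j,r),
\]
and $y$ depends linearly on $x$. We require that $v=H(\pi,r)y$ lie in the subspace where~\eqref{eq:iso} holds. This amounts to at most $256^{-r}c\mu_j$ linear conditions on $x$.

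By~\eqref{eq:window} we have $\mu_j\le16^r\mu_\tau$. For each $r$ there are at most $r^2$ used stages. So the total number of conditions, over all used stages, is at most
\[
c\mu_\tau\sum_{r\in\hR}r^216^{-r}\le c\mu_\tau/8 .
\]
From now on $x$ satisfies all of them.

\paragraph{The error term is small.}
Keep the used stage $(\pi,r)$. By admissibility, $\pi\in\Pi_j$ and $g_j(\pi)\le4r$. So both $\|H(\pi,r)e\|$ and $\|H(\pi,r^-)e\|$ are at most
\[
\|H_j(\pi)e\|\le\Lambda^{4r}\|e\|_j\le\Lambda^{4r}|f'|_j/\eta_j=:\varepsilon .
\]
Since $\varphi_\tau-\varphi_j\ge2(\tau-j)\ge r$, inequality~\eqref{eq:compare} gives $|f|_j\le\gamma^{\varphi_j}(\gamma\Lambda)^rs$.

Let $\pi'=(u',\ell')$ be a far site, and put $g=g_j(\pi')$. Then $\pi'\in\Pi_j$ and $r<100g$. Also $|u'-j|+|\ell'-\ell_j|\le2g$, so $\dist(\pi')\le2g+2(\tau-j)\le204g$. By~\eqref{eq:source} and~\eqref{eq:crude},
\[
|P_{\pi'}x|_j\le\gamma^{\varphi_j}\big(\gamma\Lambda q^{10200}\big)^g\alpha\le\gamma^{\varphi_j}\big(\gamma\Lambda^{102}\big)^g\alpha .
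\]
Moreover $2^r\Lambda^{4r}\le\Lambda^{401g}$. Using~\eqref{eq:sum} with $\xi=\gamma\Lambda^{503}=\theta/\Lambda$, we obtain
\[
2^r\varepsilon\le\frac1\theta\Big((2\gamma\Lambda^5)^rs+3\xi\alpha\Big)\le\frac{3(\alpha+s)}{\Lambda}\le\frac{\alpha+s}{48}.
\]

\paragraph{Summing along the chains.}
We have $\|v\|\le\alpha+\varepsilon$. Hence~\eqref{eq:iso} gives
\[
\big|\,\|H(\pi,r^-)x\|-\|H(\pi,r)x\|\,\big|\le2^{-r-4}\alpha+3\varepsilon\le2^{-r}\,\frac{\alpha+s}8
\]
for every used stage. Adding these inequalities along the chain of a site,
\[
\big|\,\|H(\pi,r)x\|-\|x\|\,\big|\le\frac{\alpha+s}8\qquad\text{whenever }r\ge\rho(\pi).
\]
Apply this to the pair $(\pi,r)$ attaining $\alpha$, and to $(\pi_\tau,0)$, which is allowed since $\rho(\pi_\tau)=0$. We get $\alpha\le\|R_{\pi_\tau}x\|+(\alpha+s)/4$, and therefore
\[
\alpha\le2\big(\|R_{\pi_\tau}x\|+s\big).
\]
Finally, $\dist(\pi)\le2g_\tau(\pi)$ for $\pi\in\Pi_\tau$. So~\eqref{eq:crude} and~\eqref{eq:sum} give
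\[
\|x\|_\tau^2\le\alpha^2+\alpha^2\sum_{\pi\in\Pi_\tau}q^{-2g_\tau(\pi)}\le4\alpha^2 .\qedhere
\]
\end{proof}

The conclusion of Proposition~\ref{prop:key} is the hypothesis of Lemma~\ref{lem:repair} for
\[
M=\gamma^{-\varphi_\tau}D_\tau^{-1/2}A_{\tau-1}D_\tau^{-1/2},\qquad R=R_{\pi_\tau}D_\tau^{-1/2},\qquad z=c\mu_\tau/8 .
\]
Here $R$ is a contraction, because $\pi_\tau\in\Pi_\tau$ and $g_\tau(\pi_\tau)=0$. Say that \emph{the repair of round $\tau$ fails} if this hypothesis holds but the conclusion of Lemma~\ref{lem:repair} is false for $F=F_{\pi_\tau}$. Both $M$ and $R$ are determined before the repair bits of round $\tau$ are drawn. So, given the first $\tau-1$ rounds, the repair fails with probability at most $c$.

\begin{cor}\label{cor:good}
If neither a stage used by round $\tau$ nor the repair of round $\tau$ fails, then round $\tau$ is good.
\end{cor}
\begin{proof}
Since $d(\pi_\tau,0)\le\mu_\tau$, we have $\nu_\tau(A_{\tau-1}+P_{\pi_\tau},2\eta_\tau)\le3c\mu_\tau/8$. The sites with time $\tau$ and lane less than $\ell_\tau$ add a matrix of rank at most $2q^{-3}\mu_\tau\le c\mu_\tau/4$. Those with lane greater than $\ell_\tau$ are covered by~\eqref{eq:tail}. Now~\eqref{eq:weyl} gives~\eqref{eq:inv}.
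\end{proof}

\subsection{Counting the bad rounds}

\begin{lem}\label{lem:count}
With probability at least $1-2^{-T/150}$ the analysis stops at some time $\tau\le T$.
\end{lem}
\begin{proof}
Let $0\le j<T$ and $1\le r\in\hR$. Let $\hB(j,r)$ be the event that the analysis has not stopped by time $j$, and that either an admissible stage $(\pi,r)$ starting at time $j$ fails, or $r=1$ and the repair of round $j+1$ fails. This event is determined by the rounds up to $j+r$. By Lemma~\ref{lem:stage}, its probability given the first $j$ rounds is at most $p^r$, where $p=2^{29}c=2^{-31}$.

Attach to $\hB(j,r)$ the interval of integers $(j,j+2r]$. By Corollary~\ref{cor:good} and~\eqref{eq:window}, every bad round lies in the interval of an event that occurs.

Suppose that the analysis does not stop, and let $\beta$ be the number of bad rounds. Then $1<\mu_T=n4^{-T}2^{540(1+\beta)}$. Since $T\ge\log n+540$, this gives $\beta>T/540$. Every finite family of intervals has a pairwise disjoint subfamily covering at least half of its union. So there are occurring events $\hB(j_i,r_i)$ with pairwise disjoint intervals and $\sum r_i>T/2160$.

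By successive conditioning, a fixed family of events with disjoint intervals occurs with probability at most $p^{\sum r_i}$. Summing over all such families with $\sum r_i>T/2160$, we find that the probability of not stopping is at most
\[
p^{T/4320}\prod_{j,r}\big(1+p^{r/2}\big)\le2^{-31T/4320}\exp\big(2^{-14}T\big)\le2^{-T/150}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the matrices $E$ for all $2^{2bT}$ choices of the bits. We have $T=O(\log(n/\delta))$ and $2^{-T/150}\le\delta$. So Lemmas~\ref{lem:stop} and~\ref{lem:count} give the regularizing property.

It remains to compute the entries. Every column of $C(\pi,r)$, and hence every column of $R_\pi$, has a single non-zero entry, which is $\pm1$. To find it we follow one row index and one sign through the stages of $\pi$. In each stage we evaluate a cubic polynomial over a binary field of degree $O(T)$, and then apply $O(T)$ generators of Lemma~\ref{lem:exp} to the index, one after another. The field can be defined by one of the irreducible polynomials $x^{2\cdot3^i}+x^{3^i}+1$. Each entry of $E$ is then a sum of $O(T^2)$ dyadic numbers with $O(T)$ bits. All this takes space $O(T)$ and time polynomial in $T$.
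\end{proof}

\section{Consequences and earlier constructions}

\subsection{Robust subspace designs}

The two constructions of~\cite{AEMM} have the following parameters. Their random strong design has $m=O(k(n-k)\log(nk))$ members, with $\eta=\Theta(1/\sqrt{nk})$ and $\Delta=m/4$. Their explicit weak design has $m=O(n^4k^{O(k)})$ members, with $\eta=\Omega(k^{-3/2}n^{-1/2})$ and $\Delta<m$. The latter size is polynomial for $k=O(\log n/\log\log n)$. We obtain polynomial size for every $k$, together with the strong property.

\begin{thm}[Explicit robust subspace designs]\label{thm:design}
Let $n\ge2$, $1\le k\le n$ and $0<\delta\le1/2$. There is a strong, and hence also weak, $(k,\eta,\delta m)$ robust subspace design of $m=(n/\delta)^{O(1)}$ rational matrices with $\eta=(\delta/n)^{O(1)}$. It can be enumerated in space $O(\log(n/\delta))$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} there is a $(2\eta,\delta/n)$-regularizing family $E_1,\dots,E_m$ with these bounds on $m$ and $\eta$. Let $Q_i$ consist of the first $k$ rows of $E_i$. Given $W$, let $B$ be an isometry from $\cc^k$ onto $W$, and let $B'$ be the inclusion of the first $k$ co-ordinates. Then $Q_iB=B'^*E_iB$. By Lemma~\ref{lem:corner}, applied to the zero matrix, at most $\delta m/n$ of the maps $Q_i|_W$ have a singular value not exceeding $\eta$. Each of them has only $k\le n$ singular values.
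\end{proof}

\begin{rem}
Robust subspace designs were introduced to isolate a quantum witness in logarithmic space. It is pointed out in~\cite[Section~1]{AEMM} that a design as in Theorem~\ref{thm:design} removes the randomness from their reduction, giving $\mathsf{FewQ_UMAL}_1\subseteq\mathsf{L}^{\mathsf{UQ_UMAL}_1}$.
\end{rem}

\subsection{Relation to smoothed analysis}

Sankar, Spielman and Teng~\cite{SST} proved that a small Gaussian perturbation gives a matrix a polynomial condition number, and a polynomial growth factor in Gaussian elimination without pivoting. Tao and Vu~\cite{TV} bounded the least singular value under discrete noise. Sparse perturbations were studied by Shah, Srivastava and Zeng~\cite{SSZ}, and perturbations described by linearly many random numbers by Chenakkod, Derezi\'nski, Dong and Rudelson~\cite{CDDR}. All these use at least $n$ random bits.

\begin{cor}[Smoothed analysis with logarithmically many bits]
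Let $n\ge2$ and $0<\delta\le1/2$. There is a random $n\times n$ contraction $E$, using $O(\log(n/\delta))$ random bits, such that for every $A\in\cc^{n\times n}$ and $\epsilon>0$, with probability at least $1-\delta$ every leading principal submatrix of $A+\epsilon E$ has least singular value at least $\epsilon(\delta/n)^{O(1)}$.
\end{cor}
\begin{proof}
Use Theorem~\ref{thm:main} with $\delta/n$ in place of $\delta$, apply Lemma~\ref{lem:corner} to the $n$ upper left corners of $A/\epsilon$, and take a union bound.
\end{proof}

By Proposition~\ref{prop:lower}, at least $\log(n/\delta)$ random bits are necessary, even to make $A+\epsilon E$ invertible.

\section{Open questions}

Our number of random bits is optimal up to a constant factor. However, the exponent $C$ of Theorem~\ref{thm:main} is enormous, and the random constructions have much better robustness.

\paragraph{Open problem 1}
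Find an explicit robust subspace design of polynomial size whose robustness is close to the value $1/\sqrt{nk}$ of the Gaussian construction. Can its size also be close to $k(n-k)$?

\paragraph{Open problem 2}
We control the least singular value, but not the eigenvalues. Do $O(\log n)$ random bits suffice to give an arbitrary contraction inverse polynomial eigenvalue gaps and a polynomially conditioned basis of eigenvectors, after a polynomially small perturbation?

\paragraph{Open problem 3}
Our perturbation may change every entry of $A$. Suppose that only the diagonal may be changed. Is there an explicit regularizing family of polynomially many \emph{diagonal} matrices with inverse polynomial $\eta$?

\begin{thebibliography}{99}

\bibitem{AEMM}
{\sc S.~Apers, R.~Edenhofer, B.~Mathieu-Bloise and P.~Mukhopadhyay:}
Robust subspace designs and the power of a unique small quantum witness,
arXiv:2610.06302, 2026.

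\bibitem{CDDR}
{\sc S.~Chenakkod, M.~Derezi\'nski, X.~Dong and M.~Rudelson:}
Well-conditioned oblivious perturbations in linear space,
preprint, 2026.

\bibitem{FG}
{\sc M.~A.~Forbes and V.~Guruswami:}
Dimension expanders via rank condensers,
{\em Proc.\ RANDOM}, 2015.

\bibitem{GR}
{\sc A.~Gabizon and R.~Raz:}
Deterministic extractors for affine sources over large fields,
{\em Combinatorica} \textbf{28} (2008).

\bibitem{GE}
{\sc D.~Gross and J.~Eisert:}
Quantum Margulis expanders,
{\em Quantum Information and Computation} \textbf{8} (2008).

\bibitem{GK}
{\sc V.~Guruswami and S.~Kopparty:}
Explicit subspace designs,
{\em Combinatorica} \textbf{36} (2016).

\bibitem{GX}
{\sc V.~Guruswami and C.~Xing:}
List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound,
{\em Proc.\ STOC}, 2013.

\bibitem{MM}
{\sc X.~Meng and M.~W.~Mahoney:}
Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression,
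{\em Proc.\ STOC}, 2013.

\bibitem{NN}
{\sc J.~Nelson and H.~L.~Nguyen:}
OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings,
{\em Proc.\ FOCS}, 2013.

\bibitem{RSW}
{\sc O.~Reingold, R.~Shaltiel and A.~Wigderson:}
Extracting randomness via repeated condensing,
{\em SIAM Journal on Computing} \textbf{35} (2006).

\bibitem{SST}
{\sc A.~Sankar, D.~A.~Spielman and S.-H.~Teng:}
Smoothed analysis of the condition numbers and growth factors of matrices,
{\em SIAM Journal on Matrix Analysis and Applications} \textbf{28} (2006).

\bibitem{SSZ}
{\sc R.~Shah, N.~Srivastava and E.~Zeng:}
Sparse pseudospectral shattering,
preprint, 2024.

\bibitem{Sh}
{\sc Y.~Shalom:}
Bounded generation and Kazhdan's property (T),
{\em Publications Math\'ematiques de l'IH\'ES} \textbf{90} (1999).

\bibitem{TV}
{\sc T.~Tao and V.~Vu:}
Smooth analysis of the condition number and the least singular value,
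{\em Mathematics of Computation} \textbf{79} (2010).

\end{thebibliography}
\end{document}
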